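\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbf C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\soft}{\mathrm{soft}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The minimax rate for localizing multiple change-points\\ in high-dimensional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a $p$-dimensional time series with a piecewise constant mean whose jumps may be sparse or dense. Pilliat, Carpentier and Verzelen found the smallest energy at which a change-point can be detected. They left open how accurately it can then be located, and whether sub-Gaussian noise makes detection harder. We answer both questions. For Gaussian noise, we determine the minimax localization rate up to numerical constants, for every dimension, sparsity, spacing and energy above the detection threshold. One estimator, computable in nearly linear time, attains this rate at each detectable change-point without knowing any of its characteristics. For sub-Gaussian noise of unknown distribution, the same construction attains the Gaussian detection threshold at every change-point whose neighbors are at distance at least two. For adjacent change-points, we prove that the logarithmic loss in the earlier result is unavoidable.
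\end{abstract}

\section{Introduction}

Segmenting a time series involves two tasks: finding out which change-points are present, and estimating their positions. For a univariate mean, the optimal rates of both tasks are known \cite{VFLR}. A detectable jump of height $\Delta$ is located with an error of order $\sigma^2/\Delta^2$, where $\sigma$ is the noise level. In high dimension, detection is well understood \cite{LGS,PCV}, but localization is not. The difficulty is that a jump can be detectable while its direction is almost unknown.

\subsection{Sparse multivariate change-point setting}

We observe $y_t=\theta_t+\varepsilon_t\in\R^p$ for $t=1,\dots,n$. The $np$ entries of the noise are independent. We call the noise \emph{Gaussian} if each entry is $\mathcal N(0,\sigma^2)$. We call it \emph{sub-Gaussian} if $\E e^{x\varepsilon_{t,i}}\le e^{\sigma^2x^2/2}$ for all $x\in\R$; the entries may then have different, unknown distributions and variances. In both cases $\sigma$ is known.

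The change-points $1=\tau_0<\tau_1<\dots<\tau_K<\tau_{K+1}=n+1$ and their number $K$ are unknown, and $\theta_t=\mu_k$ on $[\tau_k,\tau_{k+1})$. The $k$-th \emph{jump} is $\nu_k=\mu_k-\mu_{k-1}\ne0$, and its height is $\Delta_k=\|\nu_k\|$. Its \emph{length} and \emph{effective length} are
\[
r_k=\min(\tau_k-\tau_{k-1},\tau_{k+1}-\tau_k),\qquad
m_k=\frac{(\tau_k-\tau_{k-1})(\tau_{k+1}-\tau_k)}{\tau_{k+1}-\tau_{k-1}}\in[r_k/2,r_k].
\]
For an integer $1\le s\le p$ and $E>0$, we say that $\tau_k$ has \emph{type} $(s,E)$ if $\|\nu_k\|_0\le s$ and $m_k\Delta_k^2\ge\sigma^2E$. One should think of $s$ as the sparsity and of $E$ as the energy.

We use the guarantees of \cite{VFLR,PCV}. The cell of $\tau_k$ is $[\frac{\tau_{k-1}+\tau_k}2,\frac{\tau_k+\tau_{k+1}}2]$, for $1\le k\le K$. An estimator $\hat\tau=(\hat\tau_1,\dots,\hat\tau_{\hat K})$ satisfies \textbf{(NoSp)} if every $\hat\tau_i$ lies in a cell and no cell contains two of them. It \emph{detects} $\tau_k$ if the cell of $\tau_k$ contains some $\hat\tau_i$. The localization error is $d(\hat\tau,\tau_k)=\min_i|\hat\tau_i-\tau_k|$.

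Fix $\delta\in(0,1/2]$ and set
\[
\gamma_r=\log\frac n{r\delta},\qquad \psi(s,\gamma)=s\log\Big(1+\frac{\sqrt{p\gamma}}s\Big)+\gamma .
\]
A change-point of type $(s_k,E_k)$ has \emph{high energy} if, for a large numerical constant $c_0$,
\begin{equation}\label{eq:high}
E_k\ge c_0\,\psi(s_k,\gamma_{r_k}).
\end{equation}
For Gaussian noise, Pilliat, Carpentier and Verzelen \cite[Corollary 2]{PCV} construct an estimator that, with probability $1-6\delta$, satisfies (NoSp) and detects all high-energy change-points. For fixed $\delta$, Condition \eqref{eq:high} is necessary up to the constant \cite[Theorem 2]{PCV}. Their localization error is of the order of the smallest $r$ such that $r\Delta_k^2\ge c_0\sigma^2\psi(s_k,\gamma_r)$. They ask where the optimal error lies between this value and $\sigma^2/\Delta_k^2$ \cite[Section 7.2]{PCV}.

\subsection{Our contribution}

Let $Z\sim\mathcal N(0,1)$ and $\rho_\epsilon(b)=\E[1\wedge\epsilon e^{bZ+b^2/2}]$. Define
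\begin{equation}\label{eq:G}
G(s,E)=\begin{cases}E^2/p&\text{if }E<s,\\[2pt]
\displaystyle\min_{1\le b\le\sqrt{E/s}}\big\{E-sb^2\big(1-\rho_{s/p}(b)\big)\big\}&\text{if }E\ge s.\end{cases}
\end{equation}
This quantity measures how much of the energy can be kept when the data are projected on an estimated direction. Our main result (Theorems \ref{th:gauss} and \ref{th:lower}) is that the minimax localization error of a high-energy change-point is of order
\[
h_k=\frac{m_k}{G(s_k,E_k)} .
\]
With $E_k=m_k\Delta_k^2/\sigma^2$, this is $\sigma^2/\Delta_k^2$ multiplied by the factor $E_k/G(s_k,E_k)$. Writing $\lambda=\log(p/s)$, this factor has the following orders.
\begin{equation}\label{eq:table}
\frac E{G(s,E)}\asymp\begin{cases}
p/E&\text{if }E<s,\\
(p/s)\,e^{-E/s}&\text{if }s\le E\le\frac23s\lambda,\\
(p/s)^{(1-\beta)^2/(4\beta)}\sqrt\lambda&\text{if }E=2\beta s\lambda,\ \lambda\ge2,\text{ with }\beta\in(\frac13,1)\text{ fixed},\\
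1&\text{if }E\ge s\vee2\beta s\lambda,\text{ with }\beta>1\text{ fixed}.
\end{cases}
\end{equation}
The constants in the last two lines depend on $\beta$. Our theorems are stated in terms of $G$ and hold uniformly, including across the transitions.

As an example, take $r_k\asymp n$, $s=p^{3/5}$, $E=\frac12s\lambda$ and $\delta$ fixed. The optimal error is $p^{1/5}\sigma^2/\Delta_k^2$. The bound of \cite{PCV} is $p^{1/2}\sigma^2/\Delta_k^2$, and the rate for dense changes gives the factor $p^{2/5}/\log p$.

For sub-Gaussian noise with known variance, \cite[Corollary 5]{PCV} replaces $\psi(s,\gamma)$ by
\begin{equation}\label{eq:sg}
\min\{s\log(ep/s),\sqrt{p\gamma}\}+\gamma ,
\end{equation}
which can be larger by a logarithmic factor. We show that \eqref{eq:high} is sufficient as soon as $r_k\ge2$, even when the variances are unknown (Theorem \ref{th:sg}). We also show that \eqref{eq:sg} is the true threshold when $r_k=1$ (Proposition \ref{prop:one}).

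\subsection{Related work}

\emph{Localization.} The ESAC estimator \cite{MGT} has essentially the guarantees of \cite{PCV}; see \cite{MWF} for a recent bottom-up method. For one change-point away from the boundary, Wang and Shao \cite{WShao} obtain the asymptotic rate $p\sigma^4/(n\Delta^4)$ with a $U$-statistic. This is the upper bound in the first line of \eqref{eq:table}. Kov\'acs et al.\ \cite{KLHMB} improve on the rate given by the detection problem in several sparse and dense regimes, and state that the optimal rate is open. The univariate rate is attained, sometimes up to logarithms, under stronger conditions on the signal \cite{WSam,KFJS,LL}. To our knowledge, the two middle regimes of \eqref{eq:table} and the lower bounds beyond $\sigma^2/\Delta^2$ are new for change-point localization.

\emph{Sub-Gaussian noise.} Li et al.\ \cite{LCWY} study the test for a single change under sub-Weibull noise. Their bounds have a gap in a similar range of sparsities, and they point to the gap in \cite{PCV}.

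\emph{Ideas that we borrow.} The bottom-up aggregation of local tests is that of \cite[Algorithm 2]{PCV}. Projecting on a soft-thresholded CUSUM vector computed from independent data is due to Wang and Samworth \cite{WSam}. Gao, Wang and Shao \cite{GWS} learn a direction from the two ends of a series and project the middle part. The exponents in \eqref{eq:table} are familiar from classification with rare and weak features \cite{DJ,IPT}, and sparse three-point priors are classical \cite{J}. The proof of Proposition \ref{prop:one} hides a sparse signal in the distribution of the noise, as in \cite{CCNT,LCWY}.

\section{A generic algorithm for detection and localization}\label{sec:gen}

The algorithm tests each interval along directions learned outside that interval. A short interval can thus benefit from the whole length of the two segments around it. The results of this section hold for sub-Gaussian noise and any choice of directions.

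\subsection{Grid and projected tests}

For integer intervals $A$ and $B$, with $A$ to the left of $B$, let
\[
m(A,B)=\frac{|A||B|}{|A|+|B|},\qquad \bC(A,B)=\frac{\sqrt{m(A,B)}}\sigma\,(\bar y_B-\bar y_A),
\]
where $\bar y_A$ is the average over $A$. The noise in $\bC(A,B)$ has independent sub-Gaussian coordinates with parameter $1$. The usual CUSUM statistic is $\bC_{l,r}=\bC([l-r,l),[l,l+r))$.

For a scale $r\in\{1,2,4,\dots\}$, put $r^+=3r-2$ and
\[
I_{l,r}=[l-(r-1),l+(r-1)],\quad I^+_{l,r}=[l-3(r-1),l+3(r-1)],\quad W_{l,r}=[l-r^+,l+r^+).
\]
The grid $\cG$ consists of the pairs $(l,r)$ such that $l$ is a multiple of $r$ and $I^+_{l,r}\subset[2,n]$.

For each $(l,r)\in\cG$ and each level $j=1,\dots,J$, we are given a list $\cV_{l,r,j}$ of vectors of norm $1$ or $0$. The list has a deterministic size, at most $2j^4(n/r)^2$. Its vectors depend only on the observations \emph{outside} $W_{l,r}$. We set $T_{l,r}=1$ if
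\[
|\ip v{\bC_{l,r}}|>7x_{r,j}\ \text{ for some $j$ and some }v\in\cV_{l,r,j},\qquad\text{where }x_{r,j}=4\sqrt{\log\frac{nj}{r\delta}} .
\]
At scale one, we may also set $T_{l,1}=1$ when an auxiliary test $T^0_l$ rejects. We only require that, with probability at least $1-\delta/8$, the auxiliary tests reject at change-points only.

\subsection{From the tests to the estimator}

\begin{enumerate}
\item \textbf{Aggregation.} Scan $\cG$ by increasing $r$. Keep $(l,r)$ if $T_{l,r}=1$ and $I^+_{l,r}$ is disjoint from the intervals $I^+$ of the pairs already kept. Each kept pair gives one estimate $\hat\tau_{l,r}$. If $r=1$, this estimate is $l$. If $r\ge2$, it is given by the next two steps.
\item \textbf{Choice of a direction.} Let $A'=[l-2r,l-r)$ and $B'=[l+r,l+2r)$; both lie in $W_{l,r}$. Let $(\hat\jmath,\hat v)$ maximize $|\ip v{\bC(A',B')}|/x_{r,j}$ over all $j$ and $v\in\cV_{l,r,j}$. Change the sign of $\hat v$ if needed so that $\ip{\hat v}{\bC(A',B')}\ge0$, and put $\hat c=\frac12\ip{\hat v}{\bar y_{A'}+\bar y_{B'}}$.
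\item \textbf{Localization.} Let $\hat\tau_{l,r}$ minimize $\sum_{t=l-r}^{\tau-1}(\ip{\hat v}{y_t}-\hat c)$ over $\tau\in I_{l,r}$.
\end{enumerate}
Ties are broken by a fixed rule.

\subsection{General analysis}

\begin{theorem}\label{th:gen}
There is an event $\xi_0$, of probability at least $1-\delta/4$, on which $\hat\tau$ satisfies (NoSp). Moreover, fix $k$ and $(\bar l,\bar r)\in\cG$ with $|\bar l-\tau_k|\le\bar r/2$ and $8(\bar r-1)<r_k$.
\begin{itemize}
\item[(i)] On $\xi_0$, we have $T_{\bar l,\bar r}=1$ whenever some $v\in\cV_{\bar l,\bar r,j}$ satisfies $\bar r\ip v{\nu_k}^2>2^{13}\sigma^2(\gamma_{\bar r}+\log j)$.
\item[(ii)] On $\xi_0\cap\{T_{\bar l,\bar r}=1\}$, we have $d(\hat\tau,\tau_k)\le2(\bar r-1)$.
\item[(iii)] For every integer $h\ge1$, $\ \P\big(\xi_0,\ T_{\bar l,\bar r}=1,\ d(\hat\tau,\tau_k)\ge h\big)\le5\exp(-8h\gamma_{\bar r}/\bar r)$.
\end{itemize}
\end{theorem}

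Part (ii) is the analogue of \cite[Theorem 1]{PCV}. Part (iii) shows that the typical error is smaller than the detection scale by the factor $\gamma_{\bar r}$, so the multiplicity of the tests does not affect the localization rate.

\section{Localization with Gaussian noise}

\subsection{The directions}\label{sec:dir}

Let $\soft_w(x)=\mathrm{sign}(x)(|x|-w)_+$ and
\[
g_{b,w}(x)=x\min\{1,e^{b(|x|-w)}\}.
\]
These functions act on vectors coordinatewise. The exponential weight in $g_{b,w}$ imitates the posterior probability that a coordinate carries a signal of size $b$. Let $J=\lceil5\sqrt{\log(ep)}\rceil$. For $j\le J$, the family $\cF_j$ consists of $\soft_{j-1}$ and of the $g_{b,w}$ with $b,w\in\{i/j:1\le i\le j^2\}$.

Put $q=1+1/\log(ep)$. The \emph{admissible blocks} for $(l,r)$ are the intervals $A,B\subset[1,n]$ that are adjacent to $W_{l,r}$, on its left and on its right respectively, and whose lengths belong to $\{r\lfloor q^i\rfloor:i\ge0\}$. The list $\cV_{l,r,j}$ consists of the vectors
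\[
g(X)/\|g(X)\|,\qquad X=\bC(A,B),\quad g\in\cF_j,\quad A,B\text{ admissible},
\]
with the convention $0/0=0$. It has at most $2j^4(n/r)^2$ elements.

When $r_k=1$, no observation is left to learn a direction. For Gaussian noise, we then split the CUSUM by randomization. Draw $Z_l\sim\mathcal N(0,I_p)$ independently of the data and put $X^\pm_l=(\bC_{l,1}\pm Z_l)/\sqrt2$; these two vectors are independent. The auxiliary test $T^0_l$ rejects if $|\ip v{X_l^-}|>7x_{1,j}$ for some $j\le J$, where $v=\soft_{j-1}(X_l^+)/\|\soft_{j-1}(X_l^+)\|$.

\medskip\noindent\textbf{Computational cost.} The grid has $O(n)$ elements, each with $\mathrm{polylog}(np)$ directions. Using cumulative sums, the whole procedure costs $np\,\mathrm{polylog}(np)$ operations.

\subsection{The localization rate}

\begin{theorem}\label{th:gauss}
There are numerical constants $c_0,c,C>0$ such that the following holds for Gaussian noise. Let $\cK^*\subset\{1,\dots,K\}$. For each $k\in\cK^*$, assume that $\tau_k$ has a type $(s_k,E_k)$ satisfying \eqref{eq:high}, and put $h_k=m_k/G(s_k,E_k)$. There is an event $\xi$ of probability at least $1-\delta$ on which $\hat\tau$ satisfies (NoSp) and
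\begin{equation}\label{eq:unif}
d(\hat\tau,\tau_k)\le\min\Big\{Ch_k\log\frac n{h_k\delta},\ \frac{r_k}8\Big\}\qquad\text{for all }k\in\cK^*.
\end{equation}
Moreover, for every $k\in\cK^*$ and every integer $h\ge1$,
\begin{equation}\label{eq:tail}
\P\big(\xi\cap\{d(\hat\tau,\tau_k)\ge h\}\big)\le5\exp(-ch/h_k).
\end{equation}
\end{theorem}

The estimator depends only on $\sigma$ and $\delta$. Nothing is assumed about the other change-points, so the neighbors of $\tau_k$ may be undetectable.

It is convenient to compare $G$ with the simpler function
\[
G_0(s,E)=E\min\Big\{1,\ \frac Ep\,e^{E/(512s)}\Big\}.
\]

\begin{proposition}\label{prop:G}
The estimates \eqref{eq:table} hold. In addition,
\begin{itemize}
\item[(i)] $G_0(s,E)/32\le G(s,E)\le E\min\{1,(E/p)e^{E/s}\}\le G_0(s,512E)$;
\item[(ii)] $G(s,E+\eta s)\le(1+\eta)e^\eta\,G(s,E)$ for all $E\ge s$ and $\eta\ge0$.
\end{itemize}
\end{proposition}

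\subsection{Consequences}

Summing \eqref{eq:tail} over $h$, or taking a union bound over $k$, gives the following.

\begin{corollary}\label{cor}
Assume that $K\ge1$ and that all the change-points have high energy. Then $\hat K=K$ on $\xi$, and
\[
\E\Big[\mathbf 1_\xi\sum_{k=1}^K|\hat\tau_k-\tau_k|\Big]\le C\sum_{k=1}^Kh_k .
\]
With probability at least $1-2\delta$, we also have $\hat K=K$ and $|\hat\tau_k-\tau_k|\le Ch_k\log(K/\delta)$ for all $k$.
\end{corollary}

Up to constants, \eqref{eq:unif} is never worse than the bound of \cite{PCV}. To see this, take $E_k=m_k\Delta_k^2/\sigma^2$ and a real $r\le r_k$ such that $E^*:=r\Delta_k^2/(2\sigma^2)\ge c_0\psi(s_k,\gamma_r)$. Lemma \ref{lem:slack} below gives $G_0(s_k,E^*)\ge c_0\gamma_r$. Since $G_0(s,E)/E$ is nondecreasing in $E$, we get $h_k\le r/\gamma_r$, and hence $h_k\log(n/(h_k\delta))\le2r$.

\section{Detection and localization with sub-Gaussian noise}

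We now use the directions of Section \ref{sec:dir} without the auxiliary tests.

\begin{theorem}\label{th:sg}
Assume that the noise is sub-Gaussian and that $r_k\ge2$ for all $k\in\cK^*$. Then Theorem \ref{th:gauss} holds under the same condition \eqref{eq:high}, with $h_k=m_k/G_0(s_k,E_k)$.
\end{theorem}

The detection condition is optimal because it is already necessary for Gaussian noise. By Proposition \ref{prop:G}(i), the localization error is at most the optimal Gaussian error for the energy $E_k/512$.

Quadratic statistics and threshold counts must be centered, which requires information on the noise distribution. In contrast, under the null hypothesis $\ip v{\bC_{l,r}}$ is centered for any such distribution. This is why the loss in \eqref{eq:sg} disappears.

When the variance is known, the scale-one tests of \cite[Section 4]{PCV} can serve as auxiliary tests. They detect the change-points with $r_k=1$ under the condition given by \eqref{eq:sg}.

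\section{Minimax lower bounds}

Let $n\ge4r$. Write $\mathcal P(r,s,E)$ for the set of means with exactly one change-point, of type $(s,E)$ and with $r\le r_1\le2r$. Put $N=\lfloor n/(4r)\rfloor$. Write $\mathcal P'(r,s,E)$ for the set of means with exactly $2N-1$ change-points, each of which has a type satisfying \eqref{eq:high} and $h_k\le2r/G(s,E)$. In both classes, the estimator may use the number of change-points.

\begin{theorem}\label{th:lower}
There are numerical constants $c_0,c,C>0$ such that the following holds for Gaussian noise, $n\ge4r$, $1\le s\le p$ and $E\ge c_0\psi(s,\gamma_r)$.
\begin{itemize}
\item[(i)] For every integer $1\le h\le r/2$,
\[
\inf_{\hat\tau}\sup_{\mathcal P(r,s,E)}\P\big(|\hat\tau_1-\tau_1|\ge h\big)\ge\frac14\exp\Big(-\frac{Ch\,G(s,E)}r\Big)-\frac\delta8 .
\]
\item[(ii)] For every integer $1\le h\le c\,r\log(N)/G(s,E)$,
\[
\inf_{\hat\tau}\sup_{\mathcal P'(r,s,E)}\P\Big(\max_k|\hat\tau_k-\tau_k|\ge h\Big)\ge\frac15 .
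\]
\end{itemize}
\end{theorem}

On $\mathcal P(r,s,E)$ we have $h_1\asymp r/G(s,E)$. Part (i) therefore matches \eqref{eq:tail}, both in the rate and in the exponential form of the tail. Part (ii) shows that the factor $\log K$ in Corollary \ref{cor} is needed.

The next result explains the restriction $r_k\ge2$ in Theorem \ref{th:sg}.

\begin{proposition}\label{prop:one}
There is a numerical constant $c>0$ such that the following holds. Let $n\ge3$, $128\le s\le p$ and $E=c\min\{s\log(ep/s),\sqrt{p\log n}\}$. Consider all the models whose noise entries are independent and centered, with variance $1$ and $\E e^{\varepsilon_{t,i}^2/16}\le2$, and such that either $K=0$, or $K=2$ with $\tau_2=\tau_1+1$, $\|\nu_k\|_0\le s$ and $\Delta_k^2\ge E$ for $k=1,2$. Every estimator has $\P(\hat K\ne K)\ge1/4$ in one of these models.
\end{proposition}

The remaining term $\log n$ in \eqref{eq:sg}, and the case $s<128$, are covered by the Gaussian lower bound \cite[Theorem 2]{PCV}. For fixed $\delta$, the sub-Gaussian detection threshold with known variance is thus $\psi(s_k,\gamma_{r_k})$ if $r_k\ge2$, and \eqref{eq:sg} if $r_k=1$.

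\section{Discussion}

\paragraph{The role of the effective length.} In the middle regimes of \eqref{eq:table}, changing $E$ by a constant factor changes the rate by a power of $p/s$. One therefore cannot replace $m_k$ by $r_k$, nor learn the direction from half of the sample. By Proposition \ref{prop:G}(ii), we can afford to lose an energy of order $s$. The small window $W_{l,r}$ and the fine grid of block lengths keep the loss at this level.

\paragraph{Limitations.} Our numerical constants are very large, and the thresholds would need to be calibrated in practice. For sub-Gaussian noise, the localization bound is optimal only up to a constant factor in the energy. We do not treat dependent noise.

\appendix
\section{Proofs}

We take $\sigma=1$. The letters $c,c',C$ denote positive numerical constants that may change from line to line and do not depend on $c_0$. We assume that $c_0\ge2^{13}$ and increase it when needed. Given $(s,E)$, we write
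\[
a^2=E/s,\qquad\epsilon=s/p,\qquad\lambda=\log(1/\epsilon).
\]
The functions $\phi,\Phi,\bar\Phi$ are the standard normal density, distribution function and tail. The Mills ratio $R=\bar\Phi/\phi$ is decreasing on $\R$ and satisfies $1/(1+y)\le R(y)\le1/y$ for $y>0$. Note that $\gamma_r\ge1$ for $r\le n/2$.

\subsection{Proof of Theorem \ref{th:gen}}

\paragraph{Step 1: the event $\xi_0$.} For $(l,r)\in\cG$ and $v\in\cV_{l,r,j}$, consider the noise part of $\ip v{\bC_{l,r}}$. If $r\ge2$, consider also $\sqrt r\ip v{\bar\varepsilon_{A'}}$ and $\sqrt r\ip v{\bar\varepsilon_{B'}}$. Given the data outside $W_{l,r}$, each of these variables is sub-Gaussian with parameter $1$. The probability that one of them exceeds $x_{r,j}$ in absolute value is at most
\[
\sum_r\frac nr\sum_j2j^4\Big(\frac nr\Big)^2\cdot6\Big(\frac{r\delta}{nj}\Big)^8\le\frac\delta8 .
\]
Let $\xi_0$ be the event that none does, and that the auxiliary tests reject at change-points only. On $\xi_0$, $T_{l,r}=1$ implies that $I_{l,r}$ contains a change-point.

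\paragraph{Step 2: (NoSp), (i) and (ii).} We work on $\xi_0$. If $(l,r)$ is kept, then $\hat\tau_{l,r}\in I_{l,r}$ is within $2(r-1)$ of a change-point. Hence every point of $\{\tau_0,\dots,\tau_{K+1}\}$ nearest to $\hat\tau_{l,r}$ lies in $I^+_{l,r}$. The kept intervals $I^+$ are disjoint and contain neither $\tau_0$ nor $\tau_{K+1}$. This proves (NoSp).

If $\tau_k$ is the only change-point in $I_{l,r}$, then
\begin{equation}\label{eq:mean}
\E\bC_{l,r}=\Big(1-\frac{|l-\tau_k|}r\Big)\sqrt{r/2}\;\nu_k .
\end{equation}
Under the assumption of (i), this gives $|\ip v{\E\bC_{\bar l,\bar r}}|>8x_{\bar r,j}$, so $T_{\bar l,\bar r}=1$.

Suppose now that $T_{\bar l,\bar r}=1$. Some kept pair $(l,r)$ with $r\le\bar r$, possibly $(\bar l,\bar r)$ itself, has $I^+_{l,r}\cap I^+_{\bar l,\bar r}\neq\emptyset$. The interval $I_{l,r}$ contains a change-point, whose distance to $\tau_k$ is at most $4(r-1)+4(\bar r-1)<r_k$. This change-point is thus $\tau_k$. We have found a kept pair with $r\le\bar r$ and $\tau_k\in I_{l,r}$, which proves (ii).

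\paragraph{Step 3: proof of (iii).} If the pair just found has $r=1$, the error is zero. Fix therefore a deterministic $(l,r)\in\cG$ with $2\le r\le\bar r$ and $\tau_k\in I_{l,r}$. Since $r_k>8(r-1)\ge3r$, the mean equals $\mu_{k-1}$ on $[l-2r,\tau_k)$ and $\mu_k$ on $[\tau_k,l+2r)$. Put $D=\ip{\hat v}{\nu_k}$ and
\[
\mathcal E_{l,r}=\Big\{D\ge16\sqrt{\gamma_r/r},\quad\big|\hat c-\tfrac12\ip{\hat v}{\mu_{k-1}+\mu_k}\big|\le D/4\Big\}.
\]
We claim that $\xi_0\cap\{T_{l,r}=1\}\subset\mathcal E_{l,r}$. By \eqref{eq:mean}, a direction $v\in\cV_{l,r,j}$ that causes the rejection has $\sqrt{r/2}\,|\ip v{\nu_k}|>6x_{r,j}$. The noise in $\ip v{\bC(A',B')}$ is at most $\sqrt2x_{r,j}$, so the maximum defining $\hat v$ is at least $6-\sqrt2$. It follows that $\sqrt{r/2}\,D\ge(6-2\sqrt2)x_{r,\hat\jmath}$, and so $\sqrt rD\ge4x_{r,\hat\jmath}\ge16\sqrt{\gamma_r}$. The error of $\hat c$ is at most $x_{r,\hat\jmath}/\sqrt r\le D/4$. This proves the claim.

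The variables $\hat v,\hat c$ and the event $\mathcal E_{l,r}$ depend only on the data outside $[l-r,l+r)$. Condition on these data and suppose that $\mathcal E_{l,r}$ holds. If $\hat\tau_{l,r}=\tau_k+i$ with $i\ge h$, then
\[
S_i:=-\sum_{t=\tau_k}^{\tau_k+i-1}\ip{\hat v}{\varepsilon_t}\ge iD/4 .
\]
The process $\exp(DS_i/4-iD^2/32)$ is a nonnegative supermartingale starting at $1$. By Ville's maximal inequality, the event above has probability at most $e^{-hD^2/32}\le e^{-8h\gamma_r/r}$. The same bound holds to the left of $\tau_k$.

At each scale, at most two locations $l$ satisfy $\tau_k\in I_{l,r}$. With $\alpha=e^{-8h\gamma_{\bar r}/\bar r}$, the probability in (iii) is therefore at most $\min\{1,4\sum_{i\ge0}\alpha^{2^i}\}\le5\alpha$. \qed

\subsection{Properties of the rate}

\begin{proof}[Proof of Proposition \ref{prop:G}]
Write $\rho=\rho_\epsilon$ and $H(b)=b^2\rho(b)+a^2-b^2$, so that $G=s\min_{1\le b\le a}H(b)$ when $a\ge1$. Restricting to $Z\ge0$, and using Jensen's inequality, we get
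\[
\tfrac12\min(1,\epsilon e^{b^2/2})\le\rho(b)\le\min(1,\epsilon e^{b^2}).
\]
Next, $\sqrt{b^2+\eta}\,Z$ has the law of $bZ+\sqrt\eta Z'$, with $Z'$ an independent copy of $Z$. Jensen's inequality in $Z'$ gives, for $b\ge1$,
\begin{equation}\label{eq:lip}
(b^2+\eta)\,\rho\big(\sqrt{b^2+\eta}\big)\le(1+\eta)e^\eta\,b^2\rho(b).
\end{equation}
Replacing $b^2$ by $b^2+\eta$ in \eqref{eq:G} proves (ii).

Part (i) is immediate if $a<1$. If $a\ge1$, the upper bound follows by taking $b=a$. For the lower bound, $H(b)\ge a^2/2$ when $b^2\le a^2/2$. Otherwise $H(b)\ge\frac{a^2}4\min(1,\epsilon e^{a^2/4})$, and $e^{a^2/4}\ge\frac{a^2}8e^{a^2/8}$.

We turn to \eqref{eq:table}. If $b^2\le a^2-1$, then $H(b)\ge1$. Otherwise $H(b)\ge a^2\rho(a)/(2e)$ by \eqref{eq:lip}. Hence $G\asymp E\rho(a)$ whenever $a\ge1$ and $a^2\rho(a)$ is bounded. With $z=\lambda/a-a/2$, direct integration gives
\[
\rho(a)=\bar\Phi(z)+\epsilon e^{a^2}\Phi(z-a)=\phi(z)\,[R(z)+R(a-z)].
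\]
In the second regime $z\ge a$, so $\rho(a)\asymp\epsilon e^{a^2}\le e^{-a^2/2}$. In the third, $z\asymp a-z\asymp\sqrt\lambda$ and $z^2/2=\lambda(1-\beta)^2/(4\beta)$. In both cases $a^2\rho(a)$ is bounded. In the fourth regime, $H(b)\ge a^2/2$ if $b^2\ge2\lambda$, and $H(b)\ge(1-1/\beta)a^2$ otherwise.
\end{proof}

\begin{lemma}\label{lem:slack}
Let $\gamma\ge1$ and $E\ge c_0\psi(s,\gamma)$. Then $G_0(s,E)\ge\max(c_0\gamma,a^2)$. If in addition $a^2\le512\log(ep/s)$, then
\[
s\epsilon^{3/4}\ge c\,c_0\gamma\qquad\text{and}\qquad\min\{s,G_0(s,E)\}\ge c\,c_0(1\vee a^4)\gamma .
\]
\end{lemma}

\begin{proof}
The assumption gives $\sqrt{p\gamma}/s\le e^{a^2/c_0}-1\le(a^2/c_0)e^{a^2/c_0}$. Hence
\begin{equation}\label{eq:key}
c_0^2\gamma\le\frac{E^2}p\,e^{a^2/4096}=s\epsilon a^4e^{a^2/4096}.
\end{equation}
It follows that $G_0\ge\min\{E,c_0^2\gamma e^{a^2/1024}\}$. Since $E\ge\max(c_0\gamma,a^2)$, the first claim holds.

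If $a^2\le512\log(e/\epsilon)$, then $e^{a^2/4096}\le(e/\epsilon)^{1/8}$ and $1\vee a^4\le C\epsilon^{-1/8}$. So \eqref{eq:key} gives the bound on $s\epsilon^{3/4}$, and then the bound on $s$. The bound on $G_0$ follows from the first claim if $a<1$. If $a\ge1$, it follows from $E\ge s$ and $e^{a^2/1024}\ge ca^4$.
\end{proof}

\subsection{Learning the direction}

For $u,v\in\R^p$, let $\gain(u,v)=\ip uv^2/\|v\|^2$, with $\gain(u,0)=0$.

\begin{lemma}\label{lem:soft}
Let $X=u+\zeta$, where $\zeta$ has independent sub-Gaussian coordinates with parameter $1$. Assume that $\|u\|_0\le s$ and $\|u\|^2\ge E/8\ge1$. There is a level $j\le\min\{J,1\vee a^2\}$, depending only on $(p,s,E)$, such that
\[
\gain(u,\soft_{j-1}(X))\ge c\,G_0(s,E)\qquad\text{with probability at least }1-2e^{-E/256}.
\]
\end{lemma}

\begin{proof}
Put $U=\|u\|^2$, $w=\min\{\lfloor a/\sqrt{128}\rfloor,\lceil\sqrt{2\log(ep)}\rceil\}$ and $j=w+1$. With probability at least $1-e^{-U/32}$, we have $\ip u\zeta\ge-U/4$. Since $|\soft_w(x)-x|\le w$ and $w\|u\|_1\le w\sqrt{sU}\le U/4$, this implies $\ip u{\soft_w(X)}\ge U/2$.

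For $y>0$, $\P(|\soft_w(\zeta_i)|>y)\le2e^{-w^2/2}e^{-y^2/2}$. Integrating gives $\E e^{\soft_w(\zeta_i)^2/4}\le1+2e^{-w^2/2}$. By Markov's inequality, $\|\soft_w(\zeta)\|^2\le8pe^{-w^2/2}+U/8$ with probability at least $1-e^{-U/32}$. As $\soft_w$ is $1$-Lipschitz, we then have $\|\soft_w(X)\|^2\le3U+16pe^{-w^2/2}$.

On these two events, the gain is at least $\frac1{76}\min\{U,U^2e^{w^2/2}/p\}$. To conclude, note that either $w^2/2\ge a^2/512-1/2$ or $pe^{-w^2/2}\le1$.
\end{proof}

The next lemma gives the exact exponent for Gaussian noise.

\begin{lemma}\label{lem:sharp}
Let $X\sim\mathcal N(u,I_p)$ with $\|u\|_0\le s$ and $\|u\|^2\ge E$. Assume that $a\ge1$ and $\lambda\ge18$. There are $j\le\min\{J,3a\}$ and $\tilde g\in\cF_j$, depending only on $(p,s,E)$, such that
\[
\gain(u,\tilde g(X))\ge c\,G(s,E)\qquad\text{with probability at least }1-2\exp(-cs\epsilon^{3/4}).
\]
\end{lemma}

\begin{proof}
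\textbf{Step 1: choice of the parameters.} For $b\ge1$, define
\[
w=\min\Big(2b,\frac\lambda b+\frac b2\Big),\qquad z=w-b,\qquad\epsilon'=e^{b^2/2-bw}=\max(e^{-3b^2/2},\epsilon),
\]
and
\[
F(y)=\E[1\wedge e^{b(Z-y)}]=\bar\Phi(y)+e^{b^2/2-by}\Phi(y-b),\qquad f(y)=-F'(y)=b\phi(y)R(b-y).
\]
We have $f'=b(\phi-f)$. For $y\ge1$, we have $bR(b-y)\ge bR(b-1)\ge1$, so $f\ge\phi$. Hence $F$ is convex on $[1,\infty)$.

Put $\rho=F(z)=\rho_{\epsilon'}(b)$ and $\kappa(b)=bf(z)$. The function $\kappa$ is continuous. When $w=2b$, which is the case at $b=1$, we have $\kappa(b)=b^2e^{-b^2/2}/2<1$. Let $b_1>0$ solve $b_1+b_1^2/2=\lambda$, so that $5<b_1<\sqrt{2\lambda}$. Then $z\ge1$ for $b\in[1,b_1]$, with $z=1$ at $b_1$, and $\kappa(b_1)\ge b_1\phi(1)>1$. Thus there is a smallest $b_*\in[1,b_1]$ with $\kappa(b_*)=1$.

We fix $b=\min(a,b_*)$ and write $\kappa=\kappa(b)$. Then $\kappa\le1$, and either $b=a$ or $\kappa=1$. Also $1\le z\le\sqrt{2\lambda/3}$. Let $\omega(x)=1\wedge e^{b(|x|-w)}$ and $g(x)=g_{b,w}(x)=x\omega(x)$.

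\textbf{Step 2: the correlation with $u$.} We use the following fact several times. If $\chi$ is odd and nonnegative on $[0,\infty)$, then
\begin{equation}\label{eq:odd}
\E\chi(x+Z)=\int_0^\infty\chi(y)[\phi(y-x)-\phi(y+x)]\,dy\ge0\qquad\text{for }x\ge0 .
\end{equation}
Applied to $\omega'$, it shows that $\E\omega(x+Z)$ is nondecreasing on $[0,\infty)$. Put $M(x)=x\E g(x+Z)$. Gaussian integration by parts gives, for $x\ge0$,
\[
M(x)=x^2\E\omega(x+Z)+x\E\omega'(x+Z)\ge x^2\E\omega(x+Z)\ge x^2F(w-x).
\]
Let $L(x)=\rho x^2+\frac\kappa2(x^2-b^2)$. We claim that $M(x)\ge L(x)/10$ for all $x\ge0$.

If $x\le w-1$, the convexity of $F$ gives $F(w-x)\ge\rho+f(z)(x-b)$. Moreover,
\[
x^2(x-b)-\tfrac b2(x^2-b^2)=\tfrac12(x-b)^2(2x+b)\ge0 .
\]
So $M(x)\ge\max\{L(x),0\}$. If $x>w-1$, then $M(x)\ge\bar\Phi(1)x^2\ge0.15\,x^2$, while $L(x)\le1.5\,x^2$. This proves the claim.

Let $S=\E\ip u{g(X)}=\sum_iM(|u_i|)$. Summing the claim over $s$ coordinates that contain the support of $u$ gives
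\begin{equation}\label{eq:S}
10S\ge\rho\|u\|^2+\frac\kappa2s(a^2-b^2)\ge sb^2\rho .
\end{equation}
If $\epsilon'=\epsilon$, then \eqref{eq:S} gives $10S\ge\frac s2(b^2\rho_\epsilon(b)+a^2-b^2)\ge G/2$, because $b=a$ or $\kappa=1$. If $\epsilon'>\epsilon$, then $w=2b$, so $b=a$ and $\rho\ge\frac12\epsilon'e^{a^2}$. In that case $10S\epsilon/\epsilon'\ge\frac12E\epsilon e^{a^2}\ge G/2$. In both cases,
\begin{equation}\label{eq:SG}
S\epsilon/\epsilon'\ge G(s,E)/20 .
\end{equation}

\textbf{Step 3: the norm.} Let $Y=x+Z$ with $x\ge0$. We have $(y\omega^2)'\le(1+2bw)\omega^2\le5b^2\omega^2$. Integrating by parts, and applying \eqref{eq:odd} to $y\omega(1-\omega)$, we get
\[
\E g(Y)^2\le x\E[Y\omega(Y)^2]+5b^2\E\omega(Y)^2\le M(x)+5b^2\E\omega(Y)^2 .
\]
We bound the last term in three cases.
\begin{itemize}
\item If $x\ge b$, then $b^2\E\omega(Y)^2\le M(x)$.
\item If $x\le b$, then $\E\omega(Y)^2\le\E\omega(b+Z)\le F(w-b)+F(w+b)\le2\rho$.
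\item If $x=0$, then $\E\omega(Z)^2\le2\E[e^{b(Z-w)}(1\wedge e^{b(Z-w)})]=2\epsilon'\rho$, by a Gaussian change of measure.
\end{itemize}
Summing over the coordinates and using \eqref{eq:S},
\[
\E\|g(X)\|^2\le6S+10b^2\rho\,(s+p\epsilon')\le206\,S\epsilon'/\epsilon=:V .
\]

\textbf{Step 4: rounding and concentration.} Let $j=\lceil2b\rceil\le\min\{J,3a\}$. Round $b$ and $w$ up to multiples $\tilde b,\tilde w$ of $1/j$. Both are at most $j$, so $\tilde g=g_{\tilde b,\tilde w}\in\cF_j$. We have
\[
0\le\tilde b(\tilde w-|x|)_+-b(w-|x|)_+\le\tilde b/j+w/j\le2,
\]
so $e^{-2}g\le\tilde g\le g$ on $[0,\infty)$. With \eqref{eq:odd}, this gives $\E\ip u{\tilde g(X)}\ge e^{-2}S$ and $\E\|\tilde g(X)\|^2\le V$. Also, $\tilde g$ is Lipschitz with constant $1+\tilde b\tilde w\le5b^2$.

An $\ell$-Lipschitz function of $X$ exceeds its mean by $y$ with probability at most $e^{-y^2/(2\ell^2)}$ \cite[Theorem 5.6]{BLM}. By \eqref{eq:S}, $S^2/\|u\|^2\ge c\,sb^2\rho^2$ and $V\ge sb^2\rho$. Hence
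\[
\ip u{\tilde g(X)}\ge e^{-2}S/2\qquad\text{and}\qquad\|\tilde g(X)\|\le2\sqrt V
\]
with probability at least $1-2\exp(-cs\rho^2/b^2)$. On this event the gain is at least $cS\epsilon/\epsilon'$, and \eqref{eq:SG} applies. Finally, $b^2\le2\lambda$ and $\rho\ge\bar\Phi(\sqrt{2\lambda/3})\ge c\epsilon^{1/3}/\sqrt\lambda$. Thus $\rho^2/b^2\ge c\epsilon^{2/3}/\lambda^2\ge c'\epsilon^{3/4}$.
\end{proof}

\subsection{Proof of Theorems \ref{th:gauss} and \ref{th:sg}}

Fix $k\in\cK^*$ and write $s,E,m,\gamma$ for $s_k,E_k,m_k,\gamma_{r_k}$. Let $c_1\in(0,1)$ be a small numerical constant, determined by Steps 2 and 4, and let $C_1=2^{15}/c_1$. We choose $c_0$ last.

\paragraph{Step 1: from a direction to the error bounds.} Assume that $r_k\ge2$. Let $\Gamma$ be either $G_0(s,E)$ or $G(s,E)$. By Lemma \ref{lem:slack} and Proposition \ref{prop:G}, $\Gamma\ge c_0\gamma/32$. Put
\[
h_\Gamma=\frac m\Gamma,\qquad\Lambda=\log\frac n{h_\Gamma\delta}\in[\log\Gamma,\ \gamma+\log(2\Gamma)].
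\]
Let $\bar r=\bar r(\Gamma)$ be the smallest element of $\{1,2,4,\dots\}$ that is at least $C_1h_\Gamma\Lambda$. Let $\bar l$ be a multiple of $\bar r$ nearest to $\tau_k$. Either $\bar r=1$ or $\bar r<2C_1m\Lambda/\Gamma$. For $c_0$ large, we therefore have $16(\bar r-1)<r_k$.

Let $n_-=\tau_k-\tau_{k-1}$, and let $N_-$ be the number of points of $[\tau_{k-1},\tau_k)$ outside $W_{\bar l,\bar r}$. Then $N_-\ge n_--4\bar r$. Also $N_-\ge n_-/2\ge\bar r$: if $\bar r=1$, this is because $N_-=n_--1$ and $n_-\ge2$, and otherwise it is because $n_->8\bar r$. The same holds on the right of $\tau_k$, so $(\bar l,\bar r)\in\cG$.

Let $A$ and $B$ be the longest admissible blocks inside the two segments adjacent to $\tau_k$. Since $q\le2$, we have $|A|\ge\max(N_-/4,\,N_-/q-\bar r)$. Hence
\begin{equation}\label{eq:blocks}
|A|\ge\max\Big\{\frac{n_-}8,\ \Big(1-\frac1{\log(ep)}\Big)n_--5\bar r\Big\},
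\end{equation}
and likewise for $B$. The vector $X=\bC(A,B)$ has mean $u=\sqrt{m(A,B)}\,\nu_k$, and $m(A,B)\le m$.

Suppose that $\xi_0$ holds and that
\begin{equation}\label{eq:good}
\gain(u,g(X))\ge c_1\Gamma\qquad\text{for some }j\le\min(J,\Gamma)\text{ and }g\in\cF_j .
\end{equation}
The corresponding $v\in\cV_{\bar l,\bar r,j}$ satisfies $\bar r\ip v{\nu_k}^2\ge\bar rc_1/h_\Gamma\ge2^{15}\Lambda$. Since $\gamma_{\bar r}\le\Lambda$ and $\log j\le\Lambda$, Theorem \ref{th:gen}(i) gives $T_{\bar l,\bar r}=1$. Theorem \ref{th:gen}(ii) then gives \eqref{eq:unif} with $h_\Gamma$ in place of $h_k$. If $\bar r=1$, the error is zero. If $\bar r\ge2$, then $\gamma_{\bar r}\ge\Lambda-\log(2C_1\Lambda)\ge\Lambda/2$ for $c_0$ large, so $\gamma_{\bar r}/\bar r\ge1/(4C_1h_\Gamma)$. Theorem \ref{th:gen}(iii) then gives \eqref{eq:tail} with $h_\Gamma$ in place of $h_k$.

\paragraph{Step 2: the rate $G_0$.} Take $\Gamma=G_0(s,E)$. By \eqref{eq:blocks}, $\|u\|^2\ge E/8$. By Lemmas \ref{lem:slack} and \ref{lem:soft}, \eqref{eq:good} holds with probability at least $1-2e^{-3\gamma}$. This step only requires sub-Gaussian noise.

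\paragraph{Step 3: Gaussian noise and $r_k=1$.} Let $\xi_1$ be the event that, for all $l$ and $j$, the noise part of $\ip v{X_l^-}$ in the definition of $T_l^0$ is at most $x_{1,j}$ in absolute value. Since $X_l^+$ and $X_l^-$ are independent, a union bound gives $\P(\xi_1)\ge1-\delta/8$. On $\xi_1$, the auxiliary tests reject at change-points only, as Section \ref{sec:gen} requires.

If $r_k=1$, then $X^\pm_{\tau_k}\sim\mathcal N(u,I_p)$ with $u=\nu_k/2$ and $\|u\|^2\ge E/4$. By Lemmas \ref{lem:slack} and \ref{lem:soft}, with probability at least $1-2e^{-3\gamma}$, some level $j\le G_0$ gives $\ip vu^2\ge cG_0$. For $c_0$ large, this exceeds $2^{10}(\gamma+\log j)=64x_{1,j}^2$. On $\xi_1$ we then have $T^0_{\tau_k}=1$, and Theorem \ref{th:gen}(ii) gives $d(\hat\tau,\tau_k)=0$ on $\xi_0$.

\paragraph{Step 4: Gaussian noise and the rate $G$.} Let $r_k\ge2$. If $a^2\le518$, or $\lambda<18$, or $a^2>512\log(ep/s)$, then $G\asymp G_0$ by Proposition \ref{prop:G}(i), and Step 2 suffices. It also suffices if $\bar r(G_0)=1$, since the error is then zero. Assume that we are in none of these cases.

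By Lemma \ref{lem:slack}, both choices of $\Gamma$ satisfy $\Gamma\ge c\,c_0a^4\gamma$. Hence, for $c_0$ large,
\[
\frac{2C_1\Lambda}\Gamma\le2C_1\Big(\frac\gamma\Gamma+\frac2{\sqrt\Gamma}\Big)\le\frac1{a^2}.
\]
Since $\bar r(G_0)\ge2$, this shows that $m/a^2\ge1$. It follows that $\bar r(G)\le m/a^2$.

Now take $\Gamma=G(s,E)$. We have $1/\log(ep)\le512/a^2$ and $m\le n_-$, so \eqref{eq:blocks} gives $|A|\ge(1-517/a^2)n_-$, and likewise for $B$. Therefore $\|u\|^2\ge E-517s\ge s$. We apply Lemma \ref{lem:sharp} with $E-517s$ in place of $E$. By Proposition \ref{prop:G}(ii), $G(s,E-517s)\ge cG(s,E)$. By Lemma \ref{lem:slack}, the level is at most $3a\le\Gamma$, and the failure probability is at most $2e^{-3\gamma}$. So \eqref{eq:good} holds with probability at least $1-2e^{-3\gamma}$.

\paragraph{Step 5: conclusion.} Let $\xi$ be the intersection of $\xi_0$, of $\xi_1$ in the Gaussian case, and of the events from Steps 2--4 for all $k\in\cK^*$. There are at most two of the latter for each $k$. Since $\sum_kr_k\le n$ and $r_k\le n/2$,
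\[
\P(\xi^c)\le\frac\delta4+\frac\delta8+4\sum_k\Big(\frac{r_k\delta}n\Big)^3\le\delta .
\]
This proves both theorems. \qed

\subsection{Proof of Theorem \ref{th:lower}}

For a prior $\pi$ on $\R^p$ with bounded support, let $u\sim\pi$ and let $\zeta\sim\mathcal N(0,I_p)$ be independent of $u$. Define
\[
\mathcal B(\pi)=\E\big\|\E[u\mid u+\zeta]\big\|^2 .
\]
For a unit vector $e\in\R^n$, let $P_e$ be the law of the data matrix $Y=ue^\top+\varepsilon$.

\begin{lemma}\label{lem:KL}
For all unit vectors $e,e'$, we have $\mathrm{KL}(P_e,P_{e'})\le(1-\ip e{e'})\,\mathcal B(\pi)$.
\end{lemma}

\begin{proof}
Let $\ell(x)=\log\int e^{\ip ux-\|u\|^2/2}d\pi(u)$. This function is convex, and $\nabla\ell(x)=\E[u\mid u+\zeta=x]$. The density of $P_e$ with respect to the law of pure noise is $\exp\ell(Ye)$. Put $\alpha=\ip e{e'}$. Under $P_e$, the vector $Ye$ has the law of $u+\zeta$, and $Ye'$ has the law of $\alpha u+\zeta$. By convexity,
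\[
\mathrm{KL}(P_e,P_{e'})=\E[\ell(u+\zeta)-\ell(\alpha u+\zeta)]\le(1-\alpha)\,\E\ip u{\nabla\ell(u+\zeta)}=(1-\alpha)\mathcal B(\pi).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:prior}
Let $\gamma\ge1$ and $E\ge c_0\psi(s,\gamma)$. There is a prior $\pi$ with bounded support such that
\[
\mathcal B(\pi)\le CG(s,E)\qquad\text{and}\qquad\pi(\|u\|_0\le s,\ \|u\|^2\ge E)\ge1-2e^{-3\gamma}.
\]
\end{lemma}

\begin{proof}
Suppose first that $a^2>512\log(ep/s)$, or that $a\ge1$ and $s>p/2$. Then $G\ge E/64$ by Proposition \ref{prop:G}(i), and we take the point mass at $(\sqrt E,0,\dots,0)$.

In the remaining cases, Lemma \ref{lem:slack} gives $s\ge c\,c_0(1\vee a^4)\gamma$. Let $b=a$ if $a<1$, and let $b$ be a minimizer in \eqref{eq:G} otherwise. Put
\[
\eta=\frac1{10(1\vee b^2)},\qquad\epsilon_1=\frac{(1-2\eta)s}{p-1},\qquad b'^2=\frac{b^2}{1-3\eta}.
\]
For $c_0$ large, $\eta^2s\ge9\gamma$. In particular $\eta s\ge1$ and $\epsilon_1\le\epsilon$. Also $b'^2\le\min(2b^2,b^2+1)$.

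Set $u_1=\sqrt{E-sb^2}$. Let $u_2,\dots,u_p$ be independent, equal to $\pm b'$ with probability $\epsilon_1/2$ each and to $0$ otherwise. By Chernoff's bound, the number of nonzero entries among them lies in $[(1-3\eta)s,(1-\eta)s]$ with probability at least $1-2e^{-\eta^2s/3}\ge1-2e^{-3\gamma}$. On this event, $\|u\|_0\le s$ and $\|u\|^2\ge E$.

We have $\mathcal B(\pi)=u_1^2+(p-1)\E\varphi(u_2+Z)^2$, where
\[
\varphi(x)=\frac{\epsilon_1b'e^{-b'^2/2}\sinh(b'x)}{1-\epsilon_1+\epsilon_1e^{-b'^2/2}\cosh(b'x)}
\]
is the posterior mean of $u_2$. If $a<1$, then $u_1=0$ and $|\varphi(x)|\le\epsilon b'|\sinh(b'x)|$. So $\mathcal B(\pi)\le Cp\epsilon^2a^4=CE^2/p$.

If $a\ge1$, then $\epsilon_1\le1/2$, so $\varphi(x)\le b'\min(1,\epsilon e^{b'x-b'^2/2})$ for all $x$. Using \eqref{eq:lip},
\[
(p-1)\E\varphi(u_2+Z)^2=(p-1)\epsilon_1b'\,\E\varphi(b'+Z)\le sb'^2\rho_\epsilon(b')\le2e\,sb^2\rho_\epsilon(b).
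\]
Hence $\mathcal B(\pi)\le2e\,G(s,E)$.
\end{proof}

\paragraph{Proof of (i).} Let $e_\tau\in\R^n$ be the unit vector that is orthogonal to the constants, is negative and constant on $[1,\tau)$, and is constant on $[\tau,n]$. For $u\ne0$, the mean $ue_\tau^\top$ has one change-point, at $\tau$, with $\|\nu_1\|_0=\|u\|_0$ and $m_1\Delta_1^2=\|u\|^2$.

Take $\tau=r+1$ and $\tau'=\tau+2h$. For both positions, $r\le r_1\le2r$. A direct computation gives
\[
\ip{e_\tau}{e_{\tau'}}\ge\ip{e_\tau}{e_{\tau'}}^2=\frac r{r+2h}\cdot\frac{n-r-2h}{n-r}\ge1-\frac{4h}r .
\]
Use the prior of Lemma \ref{lem:prior} with $\gamma=\gamma_r$. Lemma \ref{lem:KL} gives $\mathrm{KL}(P_{e_\tau},P_{e_{\tau'}})\le ChG/r$.

The Bretagnolle--Huber inequality states that $P(\mathcal A^c)+Q(\mathcal A)\ge\frac12e^{-\mathrm{KL}(P,Q)}$ for every event $\mathcal A$ \cite[Lemma 2.6]{T}. So if the position is drawn uniformly from $\{\tau,\tau'\}$, any rule guesses it wrongly with probability at least $\frac14e^{-ChG/r}$. An estimator with error less than $h$ yields a correct guess. It remains to subtract the prior probability of the complement of $\mathcal P(r,s,E)$, which is at most $2e^{-3\gamma_r}\le\delta/8$.

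\paragraph{Proof of (ii).} Split $[1,n]$ into $N$ blocks of length $4r$, the last one possibly longer. In each block, place an independent copy of the construction above, with a uniformly drawn position. This is allowed because $G\ge c_0\gamma_r/32$ and $\log N\le\gamma_r$, so that $h\le r/2$.

In the $i$-th block, add $iL$ to the first coordinate of the mean, where $L$ is a known constant. The $N-1$ block boundaries then become change-points with $m_k\le2r$. They have type $(p,E')$, with $E'$ as large as we wish if $L$ is large. The resulting mean therefore belongs to $\mathcal P'(r,s,E)$, except with probability at most $2Ne^{-3\gamma_r}\le1/256$.

If $c$ is small enough, the best guess in each block is wrong with probability at least $1/(4N)$. By independence, any rule finds all $N$ positions with probability at most $(1-\frac1{4N})^N\le e^{-1/4}$. Since $1-e^{-1/4}-1/256>1/5$, the result follows. \qed

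\subsection{Proof of Proposition \ref{prop:one}}

Let $P$ put mass $1/2$ at $0$ and mass $1/4$ at each of $\pm\sqrt2$; it has variance $1$. Let $\pi$ put mass $s/(4p)$ at each of $\pm b$, where $b^2=4E/s$, and the remaining mass at $0$. The convolution $Q_1=P*\pi$ has variance $1+\eta$, with $\eta=2E/p\le2c$. Also $Q_1(\{0\})\ge1/4$ and $Q_1(\{\sqrt2\})=Q_1(\{-\sqrt2\})\ge1/8$.

Define $Q_0$ from $Q_1$ by moving mass $\eta/4$ from each of $\pm\sqrt2$ to $0$. Take $c\le1/10$. Then $Q_0$ is a centered distribution with variance $1$, and
\[
\chi^2(Q_1,Q_0)\le4(\eta/2)^2+2\cdot16(\eta/4)^2=3\eta^2 .
\]
Since $b^2\le4c\log(ep/s)$, we also have
\[
\int e^{x^2/16}dQ_0\le\int e^{x^2/16}dQ_1\le e^{1/4}\Big(1+\frac s{2p}e^{b^2/8}\Big)\le e^{1/4}\Big(1+\frac{e^{c/2}}2\Big)\le2 .
\]
So $P$ and $Q_0$ are both allowed as noise distributions.

Under the null hypothesis, the mean is zero and all the noise entries have law $Q_0$. Under the alternative, we draw $t$ uniformly from $\{2,\dots,n-1\}$. We give $y_t$ a mean $u\sim\pi^{\otimes p}$ and a noise with law $P^{\otimes p}$, and we leave the other observations unchanged. By Chebyshev's inequality, $s/4\le\|u\|_0\le s$ with probability at least $1-8/s\ge15/16$. On this event, the model belongs to the class and has $K=2$.

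The $\chi^2$ divergence of the alternative from the null is at most
\[
\frac{(1+3\eta^2)^p-1}{n-2}\le\frac{n^{12c^2}-1}{n-2}\le24c^2\le\frac14 ,
\]
so their total variation distance is at most $1/4$. The two error probabilities of any estimator therefore sum to at least $3/4-1/16$ within the class, and one of them exceeds $1/4$. \qed

\end{document}
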